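\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[utf8]{inputenc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\sph}{{\mathbb{S}}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\escpr}[1]{\langle#1\rangle}

\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the regularity of characteristic curves]{A short proof of the regularity of characteristic curves on Lipschitz boundaries with prescribed sub-Finsler mean curvature in $\hh^1$}
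\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giovannardi and Ritor\'e proved that the characteristic curves of a Euclidean Lipschitz and $\hh$-regular boundary with continuous prescribed sub-Finsler mean curvature in $\hh^1$ are of class $C^2$. We give a short proof of their theorem. When the boundary is written as a graph along a right-invariant vector field, the first variation says that a continuous planar vector field has continuous divergence. The flux of this field through the translates of a characteristic curve is extremal at the curve itself, and the vanishing of its derivative is the differential equation of the curve.
\end{abstract}

\subjclass[2020]{53C17, 49Q10}
\keywords{Heisenberg group; sub-Finsler perimeter; prescribed mean curvature; characteristic curves; calibrations}

\maketitle

\thispagestyle{empty}

\section{Introduction}

The purpose of this note is to give an elementary proof of the regularity theorem of G.~Giovannardi and M.~Ritor\'e \cite{GR} for boundaries with prescribed mean curvature in the sub-Finsler Heisenberg group $\hh^1$. Throughout, $K\subset\rr^2$ is a convex body with $0\in\intt(K)$ and of class $C^2_+$, that is, $\ptl K$ is a $C^2$ curve of positive curvature. No symmetry of $K$ is required.

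The body $K$ determines a perimeter $|\ptl E|_K$, see \cite{PR,FMRS}. A set $E$ has prescribed $K$-mean curvature $f\in C^0(\Om)$ in an open set $\Om\subset\hh^1$ when it is stationary for
\begin{equation}
\label{eq:functional}
|\ptl E|_K(V)-\int_{E\cap V}f\,d\hh^1
\end{equation}
in every bounded open set $V\subset\Om$. Theorem~3.1 in \cite{GR}, which is also Theorem~\ref{th:main} below, asserts that if the boundary of such a set is Euclidean Lipschitz and $\hh$-regular, then its characteristic curves are of class $C^2$. The Pansu-Wulff shapes show that no more can be expected \cite[Remark~3.5]{GR}.

In the sub-Riemannian case, where $K$ is the unit disk, the result is due to Cheng, Hwang and Yang \cite[Theorem~A]{CHY} for $C^1$ graphs over the $xy$-plane. In three-dimensional contact manifolds it was obtained by Galli and Ritor\'e \cite{GaR} for $C^1$ surfaces, and by Galli \cite{Ga} for Lipschitz $\hh$-regular ones. The proof in \cite{GR} follows \cite{GaR,Ga} and uses ideas of Nicolussi and Serra Cassano \cite{NSC}; the same scheme reappears in \cite{GR2}. The surface is written as an intrinsic graph, that is, a graph along a \emph{left}-invariant horizontal vector field. The first variation then contains a derivative of the graph function which is only bounded. To remove it one constructs the flow of characteristic curves, shows that it is a bi-Lipschitz homeomorphism, changes variables, divides the test functions by difference quotients of the flow, and passes to the limit twice.

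We write the surface instead as a graph along a \emph{right}-invariant vector field. The flow of such a field consists of left translations, which preserve the perimeter. Hence the area integrand does not depend on the height of the graph, and the troublesome term never appears. The first variation becomes
\begin{equation}
\label{eq:*}
\tag{*}
\ptl_x\pi_1-\ptl_z(\rho\,\pi_2)=f,
\end{equation}
where $\rho$ is an affine function of $x$, and $\pi=(\pi_1,\pi_2)$ is the point of $K$ that maximizes the scalar product with the horizontal unit normal. Because of this maximality, the flux of $(\pi_1,-\rho\pi_2)$ through the $z$-translates of a characteristic curve has an extremum at the curve itself. By \eqref{eq:*} the flux is differentiable, and setting its derivative equal to zero gives $d\pi_1/dx=f$ along the curve. The theorem follows at once. The argument deals with one curve at a time, and needs no theory of ordinary differential equations, no Lipschitz change of variables and no error estimates. It also yields the mean curvature equations of \cite[\S~4]{GR}, and it applies near singular points, where the intrinsic graph function need not be Lipschitz, see Remark~\ref{rk:singular}.

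The closest earlier argument is that of Cheng, Hwang and Yang \cite[\S~2]{CHY}. For a graph over the $xy$-plane they use the horizontal normal as a calibration to show that projected characteristic curves minimize length minus weighted area. Our extremal property is a form of their calibration inequality. Comparing a characteristic with its own translates is a device of Dafermos \cite{Da} for continuous solutions of balance laws, which has been applied to intrinsic graphs in \cite{BCSC}. Graphs along Killing fields are a standard tool in Riemannian geometry, see \cite{DHL}. What we add is the observation that a generic right-invariant direction makes these ideas available on every Lipschitz $\hh$-regular boundary, vertical parts included, and for every $K$ of class $C^2_+$.

The note is organized as follows. Section~\ref{sc:preliminaries} recalls the definitions. The theorem is proved in Section~\ref{sc:main}, and the mean curvature equation is deduced in Section~\ref{sc:equation}.

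\section{Preliminaries}
\label{sc:preliminaries}

\subsection{The Heisenberg group}
We follow the conventions of \cite{GR}. Thus $\hh^1$ is $\rr^3$ with the product $(x,y,t)*(\bar x,\bar y,\bar t)=(x+\bar x,y+\bar y,t+\bar t+\bar xy-x\bar y)$, and $\escpr{\cdot,\cdot}$ is the Riemannian metric that makes the left-invariant frame
\[
X=\ptl_x+y\,\ptl_t,\qquad Y=\ptl_y-x\,\ptl_t,\qquad T=\ptl_t
\]
orthonormal. Its volume element is $d\hh^1=dx\,dy\,dt$. A horizontal vector $aX+bY$ is identified with $(a,b)\in\rr^2$, and $J(a,b)=(-b,a)$.

\subsection{Sub-Finsler norms}
The dual norm associated to $K$ is its support function $\norm{\xi}_{K,*}=\max_{k\in K}\escpr{k,\xi}$. The outer Gauss map $N_K:\ptl K\to\sph^1$ is a $C^1$ diffeomorphism, whose inverse is denoted by $\pi_K$. For $k\in K$, $\xi\in\rr^2$ and $\nu\in\sph^1$ we have
\begin{equation}
\label{eq:support}
\escpr{k,\xi}\le\norm{\xi}_{K,*},\qquad \escpr{\pi_K(\nu),\nu}=\norm{\nu}_{K,*}.
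\end{equation}

\subsection{Lipschitz and $\hh$-regular boundaries}
The boundary $S=\ptl E\cap\Om$ is \emph{Euclidean Lipschitz} if around each of its points there are smooth coordinates $(q_1,q_2,q_3)$ in which $E$ is the epigraph $\{q_3>\phi(q_1,q_2)\}$ of a Lipschitz function $\phi$. This covers both Cartesian and intrinsic graphs of Lipschitz functions. The outer unit normal $N$ exists almost everywhere with respect to the Riemannian area $dS$. If $N_h$ is its horizontal projection, the $K$-perimeter is given by
\begin{equation}
\label{eq:perimeter}
|\ptl E|_K(V)=\int_{S\cap V}\norm{N_h}_{K,*}\,dS,
\end{equation}
see \cite[\S~2.4]{PR}. The \emph{singular set} $S_0$ consists of the points where $N_h=0$.

The boundary $S$ is \emph{$\hh$-regular} if it is locally the zero set of a continuous function $g$ whose distributional horizontal gradient $\nabla_\hh g=(Xg,Yg)$ is continuous and nowhere zero. We choose $g$ negative inside $E$. Then $\nu_h=\nabla_\hh g/|\nabla_\hh g|$ is a continuous unit field on $S$, and it is the outer horizontal normal of $E$ in the sense of measures: $-\nabla_\hh\chi_E=\nu_h\,|\nabla_\hh\chi_E|$, see \cite[Theorem~6.5]{FSSC}. If $S$ is also Euclidean Lipschitz, the divergence theorem gives $-\nabla_\hh\chi_E=N_h\,dS$, and so
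\begin{equation}
\label{eq:normal}
N_h=|N_h|\,\nu_h\quad\text{a.e. on }S,\qquad\text{with }\nu_h\text{ continuous}.
\end{equation}
This is all we shall use about $\hh$-regularity. We write
\[
\nu_h=(\nu_1,\nu_2),\qquad \pi=(\pi_1,\pi_2)=\pi_K(\nu_h),\qquad Z=J(\nu_h)=-\nu_2X+\nu_1Y.
\]
A \emph{characteristic curve} is a $C^1$ curve $\Ga$ in $S$ such that $\Ga'=Z_\Ga$.

\subsection{Sets with prescribed mean curvature}
As in \cite[\S~3]{GaR} and \cite{GR}, stationarity means that \eqref{eq:functional} has zero derivative at $s=0$ when $E$ is moved by the flow $\{\varphi_s\}$ of any smooth vector field with compact support in $V$.

A rotation about the $t$-axis is an isometry which acts on horizontal vectors as the same rotation of $\rr^2$. Hence all the notions above are preserved when $E$, $\Om$, $f$ and $K$ are rotated together.

\section{Characteristic curves are of class $C^2$}
\label{sc:main}

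Given $c\in\rr$, we set
\[
z=t-xy-cy,\qquad \rho=2x+c.
\]
Then $(x,y,z)$ are global coordinates on $\hh^1$, in which
\begin{equation}
\label{eq:frame}
X=\ptl_x,\qquad Y=\ptl_y-\rho\,\ptl_z,\qquad T=\ptl_z,\qquad d\hh^1=dx\,dy\,dz.
\end{equation}
The new coordinate field $\ptl_y=Y+\rho T$ is right-invariant: it generates the left translations by $(0,s,cs)$. We first deduce the theorem from Lemmas~\ref{lm:graph}, \ref{lm:variation} and \ref{lm:flux}, which are proved afterwards under the same hypotheses.

\begin{theorem}[Giovannardi and Ritor\'e]
\label{th:main}
Let $K\subset\rr^2$ be a convex body of class $C^2_+$ with $0\in\intt(K)$, and let $\Om\subset\hh^1$ be open. Suppose that $E$ has prescribed $K$-mean curvature $f\in C^0(\Om)$, and that $S=\ptl E\cap\Om$ is Euclidean Lipschitz and $\hh$-regular. Then every characteristic curve of $S$ is of class $C^2$.
\end{theorem}

\begin{proof}
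Let $\Ga$ be a characteristic curve and $p$ one of its points. By Lemma~\ref{lm:graph} we may assume that, near $p$, the surface $S$ is a graph $y=u(x,z)$ on which $\rho\nu_2\neq0$. By \eqref{eq:frame} we have $x'=-\nu_2\ne0$ and $z'=-\rho\nu_1$ along $\Ga$. So $\Ga$ projects locally onto a $C^1$ curve $z=\zeta(x)$ with $\zeta'=\rho\nu_1/\nu_2$, and Lemma~\ref{lm:flux} shows that $\pi_1$ is $C^1$ along $\Ga$.

The normal to $\ptl K$ at $\pi(p)$ is $\nu_h(p)$, and $\nu_2(p)\ne0$. Hence $\ptl K$ is, near $\pi(p)$, a $C^2$ graph over the first axis. It follows that $\pi_2$ is $C^1$ along $\Ga$, and then so is $\nu_h=N_K(\pi)$. Therefore $\Ga'=J(\nu_h)$ is $C^1$, and $\Ga$ is $C^2$.
\end{proof}

\begin{lemma}
\label{lm:graph}
Let $p\in S$. After a rotation about the $t$-axis, there are $c\in\rr$, an open box $Q=\{(x,z)\in R,\ y_0<y<y_1\}$ around $p$ with $\overline Q\subset\Om$, and a Lipschitz function $u:R\to(y_0,y_1)$, such that $E=\{y>u(x,z)\}$ in $Q$ and $\rho\nu_2\neq0$ on $S\cap Q$.
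\end{lemma}

\begin{proof}
Near $p$ we have $E=\{G>0\}$, where $G=q_3-\phi(q_1,q_2)$ and $\phi$ is $L$-Lipschitz. The vectors $W$ at $p$ whose $q$-components satisfy $W_3>L\,|(W_1,W_2)|$ form a nonempty open cone, so one of them has $\escpr{W,\nu_h}\neq0$ and $\escpr{W,T}\neq0$. After rotating, and multiplying $W$ by a positive number, its horizontal part is $Y_p$. Choose $c$ so that $\rho(p)=\escpr{W,T}$. Then $W=(\ptl_y)_p$, and $\rho\nu_2\neq0$ near $p$.

By continuity, the $q$-components of $\ptl_y$ satisfy the strict inequality defining the cone, with some margin $m>0$, in a neighborhood of $p$. There $G$ increases with $y$ at rate at least $m$, and it is $\Lambda$-Lipschitz in $(x,y,z)$ for some $\Lambda$. As $G(p)=0$, in a suitable box around $p$ the function $G$ has exactly one zero $y=u(x,z)$ on each $y$-segment, and $u$ is $(\Lambda/m)$-Lipschitz.
\end{proof}

From now on, the restrictions of $\nu_h$, $\pi$ and $f$ to $S\cap Q$ are regarded as continuous functions of $(x,z)\in R$.

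\begin{lemma}
\label{lm:variation}
For every $v\in C^1_0(R)$,
\begin{equation}
\label{eq:weak}
\int_R\big(\pi_1v_x-\rho\,\pi_2v_z+fv\big)\,dx\,dz=0.
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $v$ smooth. For small $s$ the flow of $v\,\ptl_y$, cut off near $y=y_0$ and $y=y_1$, carries $E\cap Q$ to the epigraph of $u+sv$. Since $d\hh^1=dx\,dy\,dz$, on the graph of $u$ we have $N\,dS=\nabla(u-y)\,dx\,dz$, where $\nabla$ is the Riemannian gradient. So \eqref{eq:frame} gives
\[
N_h\,dS=n\,dx\,dz,\qquad n=(u_x,-1-\rho u_z).
\]
Replacing $u$ by $u+sv$ changes $n$ into $n+s\xi$, with $\xi=(v_x,-\rho v_z)$. By \eqref{eq:perimeter}, the value of \eqref{eq:functional} in $Q$ along the variation is
\[
\mathcal F(s)=\int_R\bigg(\norm{n+s\xi}_{K,*}-\int_{u+sv}^{y_1}f(x,y,z)\,dy\bigg)\,dx\,dz.
\]
By \eqref{eq:normal} we have $n=|n|\,\nu_h$ a.e. Hence, whether or not $n$ vanishes, \eqref{eq:support} implies
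\[
\norm{n+s\xi}_{K,*}\ge\escpr{\pi,n+s\xi}=\norm{n}_{K,*}+s\escpr{\pi,\xi}.
\]
Since $f$ is continuous, we get
\[
\mathcal F(s)-\mathcal F(0)\ge s\int_R\big(\escpr{\pi,\xi}+fv\big)\,dx\,dz+o(s).
\]
The left side is $o(s)$ by stationarity, and $s$ can have either sign. So the integral vanishes.
\end{proof}

In the last lemma we use the classical fact, due to du Bois-Reymond, that a continuous function on an interval with continuous distributional derivative is of class $C^1$.

\begin{lemma}
\label{lm:flux}
Let $z=\zeta(x)$, with $x$ in an open interval $I$, be a $C^1$ curve in $R$ along which $\zeta'=\rho\nu_1/\nu_2$. Then $\pi_1(x,\zeta(x))$ is of class $C^1$ and
\begin{equation}
\label{eq:ode}
\frac{d}{dx}\,\pi_1(x,\zeta(x))=f(x,\zeta(x)).
\end{equation}
\end{lemma}

\begin{proof}
A superscript $r$ will denote evaluation at $(x,\zeta(x)+r)$. Fix $\psi\in C_0^\infty(I)$ with $\psi\ge0$. On a small interval $|r|<\delta$ we can define the continuous functions
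\[
A(r)=\int_I\big(\psi'\pi_1^r+\psi f^r\big)\,dx,\qquad
B(r)=\int_I\psi\,\big(\zeta'\pi_1^r+\rho\,\pi_2^r\big)\,dx.
\]
For $\eta\in C_0^\infty(-\delta,\delta)$, insert $v=\psi(x)\,\eta(z-\zeta(x))$ in \eqref{eq:weak}. By Fubini's theorem the result is $\int(A\eta-B\eta')\,dr=0$. Thus $B$ is of class $C^1$ and $B'=-A$.

On the other hand, the equation for $\zeta$ gives
\[
B(r)=\int_I\frac{\psi\rho}{\nu_2^0}\,\escpr{\pi^r,\nu_h^0}\,dx.
\]
The weight $\psi\rho/\nu_2^0$ is independent of $r$ and does not change sign. Moreover $\escpr{\pi^r,\nu_h^0}\le\escpr{\pi^0,\nu_h^0}$ by \eqref{eq:support}, because $\pi^r\in K$. So $B$ has an extremum at $r=0$, and
\[
0=-B'(0)=A(0)=\int_I\big(\psi'\pi_1^0+\psi f^0\big)\,dx.
\]
Every function in $C_0^\infty(I)$ is a difference of two non-negative ones. Hence \eqref{eq:ode} holds in the sense of distributions, and therefore classically.
\end{proof}

This completes the proof of Theorem~\ref{th:main}. As in \cite{GR}, the case of $C^1$ boundaries is included.

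\begin{corollary}
If $E$ has prescribed $K$-mean curvature $f\in C^0(\Om)$ and $S$ is of class $C^1$, then every characteristic curve of $S\smallsetminus S_0$ is of class $C^2$.
\end{corollary}

\begin{proof}
In the open set $\Om\smallsetminus S_0$, condition \eqref{eq:normal} holds with $\nu_h=N_h/|N_h|$.
\end{proof}

The next two remarks compare our setting with that of \cite{GR}. They are not needed for any of the proofs.

\begin{remark}
\label{rk:singular}
The proof in \cite{GR} takes $S$ to be locally the intrinsic graph of a Euclidean Lipschitz function, which forces $|N_h|$ to be locally bounded away from zero. A Euclidean Lipschitz and $\hh$-regular surface need not have this property. Put $\sigma=t+xy$, so that $X\sigma=2y$ and $Y\sigma=0$. The $C^1$ surface $\sigma=\sgn(y)|y|^{4/3}$, $|y|<1$, has $N_h=0$ on the $x$-axis. It is the zero set of
\[
g=\theta(\sigma/y^2)\,\sgn(\sigma)|\sigma|^{3/4}-y,
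\]
where $\theta:\rr\to[0,1]$ is smooth, vanishes near $0$ and equals $1$ outside $(-1,1)$, and the first factor is read as $1$ when $y=0$. The function $g$ is continuous, is smooth off the $x$-axis, and satisfies $\nabla_\hh g=(0,-1)+O(|y|^{1/2})$. So the surface is $\hh$-regular. Our proof uses no lower bound on $|N_h|$ and allows such points.
\end{remark}

\begin{remark}
When $S$ is the intrinsic graph of a Lipschitz function $w(x,t)$, the test functions of Lemma~\ref{lm:flux} also shorten the original proof. The starting point in \cite{GR} is the equation
\[
\int\big((v_x+2(wv)_t)\,M+fv\big)\,dx\,dt=0,
\]
with $M=\pi_1$ continuous, and the goal is $dM/dx=f$ along a solution of $\tau'=2w(x,\tau)$. Take $v=\psi(x)\,\eta_\eps(t-\tau(x))$, where $\eta_\eps$ is a standard mollifier. Then
\[
v_x+2(wv)_t=\psi'\eta_\eps+2\psi\,\ptl_t\big[\big(w-w(x,\tau(x))\big)\,\eta_\eps\big].
\]
The last term has zero integral in $t$, so in its product with $M$ we may replace $M$ by $M-M(x,\tau(x))$. It is also $O(1/\eps)$ and supported in $|t-\tau(x)|\le\eps$, so its contribution tends to $0$ with $\eps$. In the limit, $\int(\psi'M+\psi f)\,dx=0$ along the curve. This is Friedrichs' classical commutator argument. Unlike Lemma~\ref{lm:flux}, it depends on the Lipschitz bound for $w$.
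\end{remark}

\section{The mean curvature equation}
\label{sc:equation}

Let $D$ be the Levi-Civita connection. The $K$-mean curvature of \cite{PR} is $H_K=\escpr{D_Z\pi_K(\nu_h),Z}$, and the sub-Riemannian mean curvature is $H=\escpr{D_Z\nu_h,Z}$. Both make sense along characteristic curves by Theorem~\ref{th:main}. Propositions~4.1 and 4.2 of \cite{GR} now follow from \eqref{eq:ode}.

\begin{proposition}
Under the hypotheses of Theorem~\ref{th:main}, along every characteristic curve we have
\[
H_K=f,\qquad H=\kappa(\pi_K(\nu_h))\,f,
\]
where $\kappa$ is the curvature of $\ptl K$.
\end{proposition}

\begin{proof}
We work in the coordinates of Lemma~\ref{lm:graph}, and denote by a prime the derivative along the curve of an $\rr^2$-valued function. The vector $\pi'$ is tangent to $\ptl K$ at $\pi$, so it is a multiple of $Z=(-\nu_2,\nu_1)$. By \eqref{eq:ode} its first component is $fx'=-f\nu_2$. As $\nu_2\ne0$, we get $\pi'=fZ$. The differential of $N_K$ is multiplication by $\kappa$, and so $\nu_h'=\kappa(\pi)fZ$. Finally, $D_ZX$ and $D_ZY$ are multiples of $T$, so that $H_K=\escpr{\pi',Z}$ and $H=\escpr{\nu_h',Z}$.
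\end{proof}

\end{document}
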